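\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Moving spheres on the cylinder for the fractional Laplace equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Li-Xu-Yang-Zhuo that classifies the positive solutions of
\[
(-\Delta)^{\alpha/2}u=f(u)\qquad\text{in }\mathbb{R}^n
\]
when $f(\sigma)\sigma^{-\frac{n+\alpha}{n-\alpha}}$ is nonincreasing. On the cylinder $\mathbb{R}\times\mathbb{S}^{n-1}$ the operator gains a positive zero order term, and the method of moving spheres reduces to one inequality at a minimum point, followed by Fatou's lemma. No estimate at infinity, barrier, B\^ocher-type theorem or integral representation is needed. The sign condition $f\ge 0$ also turns out to be unnecessary. The same inequality gives the Liouville theorem for the fractional Lane-Emden equation in a half space without blow up analysis.
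\end{abstract}

\section{Introduction}

The fractional Laplacian generates the rotationally symmetric stable processes and is the basic model of diffusion with long jumps. For $0<\alpha<2$ it is given by
\begin{equation}\label{def}
(-\Delta)^{\alpha/2}u(x)=C_{n,\alpha}\lim_{\varepsilon\to0}\int_{|y-x|>\varepsilon}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy .
\end{equation}
The limit exists if $u$ is $C^{1,1}$ near $x$ and belongs to $\mathcal{L}_\alpha=L^1\big(\mathbb{R}^n,(1+|x|^{n+\alpha})^{-1}dx\big)$. As usual we assume $n>\alpha$ (see Remark \ref{rem} for $n<\alpha$), and we write
\[
\gamma=\frac{n-\alpha}{2},\qquad \tau=\frac{n+\alpha}{n-\alpha},\qquad\text{so that}\quad \gamma\tau=\gamma+\alpha=\frac{n+\alpha}{2}.
\]
We study the problem
\begin{equation}\label{eq}
(-\Delta)^{\alpha/2}u=f(u)\quad\text{and}\quad u>0\quad\text{in }\mathbb{R}^n,\qquad u\in\mathcal{L}_\alpha\cap C^{1,1}_{loc}(\mathbb{R}^n),
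\end{equation}
where the only assumption on $f:(0,\infty)\to\mathbb{R}$ is that
\begin{equation}\label{g}
g(\sigma):=f(\sigma)/\sigma^{\tau}\quad\text{is nonincreasing.}
\end{equation}

For the Laplacian and the critical power, the solutions were classified with moving planes by Caffarelli-Gidas-Spruck \cite{CGS} and Chen-Li \cite{CL91}, and with moving spheres by Li-Zhu \cite{LZhu}. Li-Zhang \cite{LZhang} treated non-linearities satisfying \eqref{g}. In the fractional case one can reflect in the extension of Caffarelli-Silvestre \cite{CS}, as in Jin-Li-Xiong \cite{JLX}, or in an equivalent integral equation, as in Chen-Li-Ou \cite{CLO} and Li \cite{Li}. One can also work with \eqref{def} itself, as in Chen-Li-Li \cite{CLL} and Jarohs-Weth \cite{JW}. A recent account of these three approaches is Chen-Guo-Li \cite{CGL}.

Chen-Li-Zhang \cite{CLZ} introduced the direct method of moving spheres and stated the classification for \eqref{eq}--\eqref{g} with $f\ge0$. Li-Xu-Yang-Zhuo \cite{LXYZ} pointed out that this argument relies on an integral equation and on the monotonicity of $f$, and they gave a proof free of both. The main difficulty is that the negative minima of the difference between $u$ and its Kelvin transform might escape to infinity as the sphere moves. In \cite{LXYZ} this is excluded by lower bounds of order $|x|^{\alpha-n}$, first for $u$ and then for the difference.

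Our idea is to minimize the difference with the weight $|x|^\gamma$, for then the equation itself prevents the escape. This is best expressed on the cylinder $\mathcal{C}=\mathbb{R}\times\mathbb{S}^{n-1}$, with points $z=(t,\theta)$, $\zeta=(s,\omega)$ and measure $d\zeta=ds\,d\omega$ ($d\omega$ is counting measure if $n=1$). Put
\[
D(z,\zeta)=\big(2\cosh(t-s)-2\,\theta\cdot\omega\big)^{1/2}=\Big(4\sinh^2\frac{t-s}{2}+|\theta-\omega|^2\Big)^{1/2},\qquad K=\frac{C_{n,\alpha}}{D^{n+\alpha}},
\]
and, for $\lambda\in\mathbb{R}$,
\[
v(t,\theta)=e^{\gamma t}u(e^t\theta),\quad z^\lambda=(2\lambda-t,\theta),\quad \Sigma_\lambda=\{t<\lambda\},\quad w_\lambda(z)=v(z^\lambda)-v(z).
\]
The reflection of $v$ corresponds to the Kelvin transform of $u$ in the sphere $|x|=e^\lambda$. Since $|t-s|<2\lambda-t-s$ when $t,s<\lambda$, we have
\begin{equation}\label{K}
K(z,\zeta)>K(z,\zeta^\lambda)\qquad\text{for } z,\zeta\in\Sigma_\lambda .
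\end{equation}
The only estimate we need is the following one, in which $f^+=\max\{f,0\}$.

\begin{theorem}[Maximum principle on the cylinder]\label{MP}
Assume \eqref{eq} and \eqref{g}. If $w_\lambda$ is negative somewhere in $\Sigma_\lambda$, then its infimum $-m$ over $\Sigma_\lambda$ is attained at a point $z=(t,\theta)\in\Sigma_\lambda$. With $x=e^t\theta$ and a constant $\kappa=\kappa(n,\alpha)>0$, we have
\begin{equation}\label{key}
\kappa+2\int_{\Sigma_\lambda}K(z,\zeta^\lambda)\,d\zeta
+\frac1m\int_{\Sigma_\lambda}\big(w_\lambda(\zeta)+m\big)\big(K(z,\zeta)-K(z,\zeta^\lambda)\big)\,d\zeta
\le \tau e^{\alpha t}\,\frac{f^+(u(x))}{u(x)} .
\end{equation}
\end{theorem}

All three terms on the left are nonnegative. The first keeps $z$ away from $t=-\infty$, the second keeps it away from $t=\lambda$, and the third forces $w_\lambda$ to vanish identically in the limit $m\to0$. This leads to the classification.

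\begin{theorem}\label{main}
Assume \eqref{eq} and \eqref{g}. Then either $u$ is a constant $C_0>0$ with $f(C_0)=0$, or there are $\beta_1,\beta_2,C>0$ and $x_0\in\mathbb{R}^n$ such that
\[
u(x)=\frac{\beta_1}{\big(|x-x_0|^2+\beta_2^2\big)^{\frac{n-\alpha}{2}}}\quad\text{in }\mathbb{R}^n,
\qquad f(\sigma)=C\sigma^\tau\quad\text{for }0<\sigma\le\max_{\mathbb{R}^n}u .
\]
\end{theorem}

For nonnegative, locally bounded $f$, this is \cite[Theorem 1.3]{LXYZ}. The proof there starts the spheres by means of the B\^ocher-type maximum principle of Li-Wu-Xu \cite{LWX}. It then moves them with a strong maximum principle, an anti-symmetric barrier, and a comparison argument on part of the exterior region; see \cite[Theorem 1.2 and Lemmas 2.1--2.4]{LXYZ}. None of these steps occurs below. In particular, we never use that $u$ is superharmonic, which is why $f$ may change sign.

The individual ingredients of our proof are known, although we prove all that we use. For the operator on the cylinder see DelaTorre-del Pino-Gonz\'alez-Wei \cite{DDGW} and Fern\'andez-Salda\~na \cite[Section 5]{FS}. It is a form of the ground state representation of Frank-Lieb-Seiringer \cite{FLS}, and $\kappa$ is the Hardy constant. For local equations, dividing by a strict supersolution is a device of \cite{CL91}, and reflection in $\log|x|$ is used, for instance, by Busca-Man\'asevich \cite{BM}. Folding the integral at a minimum point comes from \cite{CLL} and Cheng-Huang-Li \cite{CHL}; its spherical version is \cite[Theorem 1.1]{LXYZ}. Limits along negative minima are used in Chen-Li \cite{CL18} and in \cite{LXYZ}. The calculus that identifies $u$ at the end is that of \cite{LZhu,LZhang}. Our contribution is the observation that, on the cylinder, the single inequality \eqref{key} carries the whole moving spheres procedure.

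As an application we consider the half space problem
\begin{equation}\label{half}
(-\Delta)^{\alpha/2}u=u^p\quad\text{in }\mathbb{R}^n_+=\{x_n>0\},\qquad u=0\quad\text{in }\mathbb{R}^n\setminus\mathbb{R}^n_+ .
\end{equation}

\begin{theorem}\label{halfthm}
If $1<p\le\tau$, the only nonnegative solution of \eqref{half} in $\mathcal{L}_\alpha\cap C^{1,1}_{loc}(\mathbb{R}^n_+)\cap C(\overline{\mathbb{R}^n_+})$ is $u\equiv0$.
\end{theorem}

This result is known. It is proved in \cite{CLL,CLZ} through an integral equation, and in \cite[Theorem 1.4]{LXYZ} through blow up analysis and the classification in $\mathbb{R}^n$. We use \eqref{key} and one test function.

Section \ref{s2} transfers the equation to the cylinder and proves Theorem \ref{MP}. Section \ref{s3} deduces Theorem \ref{main}, and Section \ref{s4} treats the half space.

\section{The maximum principle on the cylinder}\label{s2}

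Define
\[
Lv(z)=\lim_{\varepsilon\to0}\int_{D(z,\zeta)>\varepsilon}\big(v(z)-v(\zeta)\big)K(z,\zeta)\,d\zeta .
\]
Since $D(z^\lambda,\zeta^\lambda)=D(z,\zeta)$, the operator $L$ commutes with every reflection $z\mapsto z^\lambda$.

\begin{lemma}[The operator on the cylinder]\label{cyl}
There is $\kappa=\kappa(n,\alpha)>0$ such that, if $u\in\mathcal{L}_\alpha$ is $C^{1,1}$ near $x=e^t\theta$, then at $z=(t,\theta)$
\[
|x|^{\gamma\tau}(-\Delta)^{\alpha/2}u(x)=Lv(z)+\kappa v(z).
\]
\end{lemma}

\begin{proof}
For $y=e^s\omega$ we have $|x-y|^2=e^{t+s}D(z,\zeta)^2$ and $dy=e^{ns}d\zeta$. Hence
\begin{equation}\label{change}
|x|^{\gamma\tau}\,C_{n,\alpha}\int_{D>\varepsilon}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy
=\int_{D>\varepsilon}\big(e^{\gamma(s-t)}v(z)-v(\zeta)\big)K(z,\zeta)\,d\zeta .
\end{equation}
The set removed on the left lies between two balls about $x$ of radii $\varepsilon|x|\pm O(\varepsilon^2)$. The shell between them has measure $O(\varepsilon^{n+1})$, and the integrand is $O(\varepsilon^{1-n-\alpha})$ on it. As $\alpha<2$, the left side therefore tends to $|x|^{\gamma\tau}(-\Delta)^{\alpha/2}u(x)$ when $\varepsilon\to0$.

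On the right, $D$ is even in $s-t$, so $e^{\gamma(s-t)}$ may be replaced by $\cosh(\gamma(s-t))$. This gives the formula with
\[
\kappa=\int_{\mathcal{C}}\big(\cosh(\gamma(s-t))-1\big)K(z,\zeta)\,d\zeta>0 .
\]
The integral is finite, because the integrand is $O(D^{2-n-\alpha})$ near $z$ and $O(e^{-\alpha|s|})$ at infinity. By translation and rotation invariance, it does not depend on $z$.
\end{proof}

Equation \eqref{eq} thus becomes
\begin{equation}\label{eqv}
Lv(z)+\kappa v(z)=g(u(x))\,v(z)^\tau,\qquad z=(t,\theta)\in\mathcal{C},\quad x=e^t\theta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{MP}]
Write $w=w_\lambda$. It is continuous and vanishes on $\{t=\lambda\}$. Moreover $w\ge-v$, and $v\to0$ uniformly as $t\to-\infty$. So the negative infimum $-m$ is attained at some $z\in\Sigma_\lambda$.

Let $x^\lambda=e^{2\lambda-t}\theta$. From $v(z^\lambda)<v(z)$ and $|x^\lambda|>|x|$ we get $u(x^\lambda)<u(x)$, and hence $g(u(x^\lambda))\ge g(u(x))$. We subtract \eqref{eqv} at $z^\lambda$ from \eqref{eqv} at $z$ and use the mean value theorem:
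\begin{align*}
-Lw(z)+\kappa m&\le g(u(x))\big(v(z)^\tau-v(z^\lambda)^\tau\big)\\
&\le \tau g^+(u(x))\,v(z)^{\tau-1}m=\tau e^{\alpha t}\,\frac{f^+(u(x))}{u(x)}\,m .
\end{align*}
Next we reflect the part of the integral $Lw(z)$ that lies over $\{s>\lambda\}$. Since $w(\zeta^\lambda)=-w(\zeta)$,
\begin{align*}
-Lw(z)&=\int_{\Sigma_\lambda}\big(m+w(\zeta)\big)K(z,\zeta)\,d\zeta+\int_{\Sigma_\lambda}\big(m-w(\zeta)\big)K(z,\zeta^\lambda)\,d\zeta\\
&=\int_{\Sigma_\lambda}\big(w(\zeta)+m\big)\big(K(z,\zeta)-K(z,\zeta^\lambda)\big)\,d\zeta+2m\int_{\Sigma_\lambda}K(z,\zeta^\lambda)\,d\zeta .
\end{align*}
No principal value is needed here, as $w+m\ge0$ in $\Sigma_\lambda$. Combining the two displays and dividing by $m$ gives \eqref{key}.
\end{proof}

\section{Direct method of moving spheres}\label{s3}

We now apply Theorem \ref{MP} just beyond the first position at which the reflection fails.

\begin{proposition}[Moving spheres]\label{MS}
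Assume \eqref{eq} and \eqref{g}. At each $a\in\mathbb{R}^n$, one of the following holds.
\begin{itemize}
\item[(A)] For every $\theta\in\mathbb{S}^{n-1}$, the function $r\mapsto r^\gamma u(a+r\theta)$ is nondecreasing on $(0,\infty)$.
\item[(B)] There is $R_a>0$ such that, for all $y\ne a$,
\[
u(y)=\Big(\frac{R_a}{|y-a|}\Big)^{2\gamma}u\big(I_a(y)\big),\qquad\text{where}\quad I_a(y)=a+R_a^2\,\frac{y-a}{|y-a|^2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Translate so that $a=0$, and let $\Lambda$ be the set of $\lambda\in\mathbb{R}$ for which $w_\lambda$ is negative somewhere in $\Sigma_\lambda$. If $\Lambda$ is empty, then $v$ is nondecreasing in $t$, which is (A).

Otherwise, choose a nonincreasing sequence $\lambda_k\in\Lambda$ tending to $\bar\lambda=\inf\Lambda\ge-\infty$. Let $m_k$ and $z_k=(t_k,\theta_k)$ be given by Theorem \ref{MP}. On the ball $|x|\le e^{\lambda_1}$, the function $u$ lies between two positive constants, so by \eqref{g} the function $\tau f^+(u)/u=\tau g^+(u)u^{\tau-1}$ is bounded there by some $M>0$. Each of the three terms on the left of \eqref{key} is therefore at most $Me^{\alpha t_k}\le Me^{\alpha\lambda_1}$.

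The first term gives $\kappa\le Me^{\alpha t_k}$, so the $t_k$ are bounded below. Since $t_k<\lambda_k$, the number $\bar\lambda$ is finite, and along a subsequence $z_k\to\bar z=(\bar t,\bar\theta)$ with $\bar t\le\bar\lambda$. For $\lambda<\bar\lambda$ we have $w_\lambda\ge0$ in $\Sigma_\lambda$, so by continuity $w_{\bar\lambda}\ge0$ on $\{t\le\bar\lambda\}$. As $0<m_k\to-w_{\bar\lambda}(\bar z)\le0$, it follows that $m_k\to0$.

Now apply Fatou's lemma on $\Sigma_{\bar\lambda}\subset\Sigma_{\lambda_k}$ to the other two terms:
\[
\int_{\Sigma_{\bar\lambda}}K(\bar z,\zeta^{\bar\lambda})\,d\zeta<\infty,\qquad
\int_{\Sigma_{\bar\lambda}}w_{\bar\lambda}(\zeta)\big(K(\bar z,\zeta)-K(\bar z,\zeta^{\bar\lambda})\big)\,d\zeta=0 .
\]
If $\bar t=\bar\lambda$, the first integrand would be $K(\bar z,\zeta)$, whose singularity of order $n+\alpha$ is not integrable on a half neighborhood of $\bar z$. So $\bar z\in\Sigma_{\bar\lambda}$, and the second relation together with \eqref{K} gives $w_{\bar\lambda}\equiv0$. This is (B) with $R_a=e^{\bar\lambda}$.
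\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case 1: (A) holds at every point. Given $x\ne y$, take $\theta=(y-x)/|y-x|$ and $a=x-r\theta$ with $r>0$. Then
\begin{equation}\label{mono}
u(x)\le\Big(1+\frac{|y-x|}{r}\Big)^\gamma u(y)\longrightarrow u(y)\qquad\text{as }r\to\infty .
\end{equation}
Thus $u$ is a constant $C_0$, and the equation gives $f(C_0)=0$.

Case 2: (B) holds at some point. Then $u(y)=O(|y|^{-2\gamma})$ at infinity, so (A) holds at no point, and (B) holds at every point. Put $\rho=u^{-1/\gamma}$. For fixed $a$, we use (B) and expand $\rho$ to first order at $a$. As $|y|\to\infty$,
\[
\rho(y)=\frac{|y-a|^2}{R_a^2}\,\rho\big(I_a(y)\big)=A|y|^2+b\cdot y+o(|y|),\qquad A=\frac{\rho(a)}{R_a^2},\quad b=\nabla\rho(a)-2Aa .
\]
The left side does not involve $a$, so $A$ and $b$ are independent of $a$. Hence $\nabla\rho(a)=2A(a-x_0)$ for all $a$, where $x_0=-b/(2A)$. With $\beta_2^2=\rho(x_0)/A>0$, we obtain
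\[
\rho(a)=A\big(|a-x_0|^2+\beta_2^2\big),\qquad R_a^2=|a-x_0|^2+\beta_2^2 .
\]
This is the stated formula for $u$, with $\beta_1=A^{-\gamma}$.

It remains to identify $f$. With $a$ as the origin, (B) says that $v$ is invariant under a reflection. Then so is $Lv$, and \eqref{eqv} gives $g(u(I_a(y)))=g(u(y))$ for $y\ne a$. As $a$ runs through $\mathbb{R}^n\setminus\{x_0\}$, so does
\[
I_a(x_0)=x_0+\beta_2^2\,\frac{x_0-a}{|x_0-a|^2}.
\]
Therefore $g$ equals $C:=g(u(x_0))$ on the whole range $(0,\max u]$ of $u$. Finally $C>0$, because \eqref{def} is positive at the strict global maximum point $x_0$.
\end{proof}

\begin{remark}\label{rem}
The condition $n>\alpha$ is implicit in \cite{LXYZ}. The only other case in which $\tau$ is defined is $n=1<\alpha$, and there every solution of \eqref{eq} with $f\ge0$ is constant. Indeed, $h(x)=u(x)+\varepsilon|x-a|^{\alpha-1}$ attains a global minimum for each $\varepsilon>0$. The added term is a multiple of the fundamental solution, so $(-\Delta)^{\alpha/2}h\ge0$ away from $a$. By \eqref{def}, the minimum can only be at $a$. Letting $\varepsilon\to0$ gives $u\ge u(a)$ for every $a$.
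\end{remark}

\section{Applications}\label{s4}

In the half space we place the centers below the boundary, as in \cite[Lemma 4.1]{LXYZ}.

\begin{lemma}[Monotonicity]\label{halflem}
Let $1<p\le\tau$, and let $u\not\equiv0$ be a nonnegative solution of \eqref{half} in the class of Theorem \ref{halfthm}. Then $0<u(x)\le u(y)$ whenever $0<x_n<y_n$.
\end{lemma}

We first deduce the theorem from the lemma by a standard touching argument (compare \cite[Section 2.3]{Grad}).

\begin{proof}[Proof of Theorem \ref{halfthm}]
Suppose $u\not\equiv0$. By Lemma \ref{halflem}, $u\ge\delta:=u(e_n)>0$ in $\{x_n>1\}$. Fix $0\le\phi\in C_c^\infty(B_1)$ with $\phi\not\equiv0$. The continuous function $(-\Delta)^{\alpha/2}\phi$ is negative wherever $\phi=0$. So the set where it is nonnegative is a compact subset of $\{\phi>0\}$, and $(-\Delta)^{\alpha/2}\phi\le C\phi$ in $\mathbb{R}^n$ for some $C$.

For $R>1$ let $\phi_R(x)=\phi(x/R-2e_n)$, which is supported in $\{x_n>1\}$. The quotient $u/\phi_R$ attains its minimum $\mu>0$ over $\{\phi_R>0\}$ at some point $\bar x$. Then $u-\mu\phi_R$ is nonnegative in $\mathbb{R}^n$ and vanishes at $\bar x$, so
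\[
u(\bar x)^p=(-\Delta)^{\alpha/2}u(\bar x)\le\mu(-\Delta)^{\alpha/2}\phi_R(\bar x)\le CR^{-\alpha}u(\bar x).
\]
Thus $\delta^{p-1}\le CR^{-\alpha}$, which is false for large $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{halflem}]
At a zero of $u$ in $\mathbb{R}^n_+$, \eqref{def} would be negative, contrary to \eqref{half}. So $u>0$ in $\mathbb{R}^n_+$. Fix $a$ with $a_n<0$, and let $v(t,\theta)=e^{\gamma t}u(a+e^t\theta)$. This function is continuous and nonnegative, and it vanishes for $e^t<|a_n|$.

At a negative minimum point $z$ of $w_\lambda$ in $\Sigma_\lambda$ we have $v(z)>0$. Hence $x=a+e^t\theta$ lies in $\mathbb{R}^n_+$, and so does $x^\lambda=a+e^{2\lambda-t}\theta$, which is farther along the same ray. The proof of Theorem \ref{MP} uses the equation and the strict positivity of $u$ only at these two points. Since $g(\sigma)=\sigma^{p-\tau}$ is nonincreasing, \eqref{key} holds, and $f^+(u)/u=u^{p-1}$ is bounded on bounded sets.

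The proof of Proposition \ref{MS} needs nothing more, so (A) or (B) holds at $a$. Since $u=0$ near $a$, (B) would give $u$ compact support, which is impossible. So (A) holds whenever $a_n<0$. If $x_n<y_n$, the center $a=x-r\theta$ used in \eqref{mono} has $a_n<0$ for large $r$, and we conclude that $u(x)\le u(y)$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BM} J. Busca and R. Man\'asevich, A Liouville-type theorem for Lane-Emden systems, Indiana Univ. Math. J. 51 (2002), 37--51.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CGL} W. Chen, Y. Guo and C. Li, Methods in studying qualitative properties of fractional equations, arXiv:2601.19783.

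\bibitem{CL91} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.

\bibitem{CL18} W. Chen and C. Li, Maximum principles for the fractional $p$-Laplacian and symmetry of solutions, Adv. Math. 335 (2018), 735--758.

\bibitem{CLL} W. Chen, C. Li and Y. Li, A direct method of moving planes for the fractional Laplacian, Adv. Math. 308 (2017), 404--437.

\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CLZ} W. Chen, Y. Li and R. Zhang, A direct method of moving spheres on fractional order equations, J. Funct. Anal. 272 (2017), 4131--4157.

\bibitem{CHL} T. Cheng, G. Huang and C. Li, The maximum principles for fractional Laplacian equations and their applications, Commun. Contemp. Math. 19 (2017), 1750018.

\bibitem{DDGW} A. DelaTorre, M. del Pino, M. d. M. Gonz\'alez and J. Wei, Delaunay-type singular solutions for the fractional Yamabe problem, Math. Ann. 369 (2017), 597--626.

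\bibitem{FS} J. C. Fern\'andez and A. Salda\~na, The conformal logarithmic Laplacian on the sphere: Yamabe-type problems and Sobolev spaces, arXiv:2507.21779.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, Hardy-Lieb-Thirring inequalities for fractional Schr\"odinger operators, J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem{JW} S. Jarohs and T. Weth, Symmetry via antisymmetric maximum principles in nonlocal problems of variable order, Ann. Mat. Pura Appl. 195 (2016), 273--291.

\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions, J. Eur. Math. Soc. 16 (2014), 1111--1171.

\bibitem{LWX} C. Li, Z. Wu and H. Xu, Maximum principles and B\^ocher type theorems, Proc. Natl. Acad. Sci. USA 115 (2018), 6976--6979.

\bibitem{LXYZ} C. Li, M. Xu, H. Yang and R. Zhuo, The direct moving sphere for fractional Laplace equation, arXiv:2410.23655.

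\bibitem{Li} Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{LZhang} Y. Y. Li and L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003), 27--87.

\bibitem{LZhu} Y. Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, Duke Math. J. 80 (1995), 383--417.

\bibitem{Grad} Sharp Liouville theorems for the fractional Lane--Emden equation with a gradient term, preprint, arXiv:2612.37286.

\end{thebibliography}

\end{document}
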